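\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PR}{\mathbb{P}}
\newcommand{\ER}{\mathbb{E}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\giv}{\,|\,}
\newcommand{\eps}{\varepsilon}
\newcommand{\PK}{\mathrm{PK}}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\tP}{\tilde P}

\title{Poisson-Kingman Partitions from a\\ Conditioned Random Walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof that an exchangeable partition of Gibbs form,
with infinitely many classes and proper frequencies, is a mixture of Ewens
partitions or of conditioned stable Poisson-Kingman partitions. The result was
stated by Pitman, and proved by Gnedin and Pitman using boundary theory. Here
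the size of the block containing $1$ is expressed exactly through a random walk
conditioned to stay below a level. One inequality for this walk makes it
possible to pass to the limit by Helly's selection theorem. Pitman's formula for
the partition probabilities of a general Poisson-Kingman model is derived along
the way.
\end{abstract}

\noindent{\bf Keywords.} exchangeable partition; Gibbs form; stable law;
structural distribution; random walk

\section{Introduction}

This paper offers elementary proofs of the two theorems in Pitman's
\emph{Poisson-Kingman partitions} \cite{pk}. The first, \cite[Theorem 4]{pk},
evaluates the law of a partition sampled from Poisson lengths with a given sum.
The second and deeper one, \cite[Theorem 8]{pk}, asserts that the gamma and
stable cases account for all partitions of Gibbs form with infinitely many
classes and proper frequencies. This characterization is the main subject here.

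It was announced in \cite{pk}, and proved by Gnedin and Pitman
\cite[Theorem 12]{gp}; see also \cite{gnedin}. They find the extreme Gibbs
partitions by combining general boundary theory, a stochastic monotonicity
lemma, and a strong law for the number of blocks. The argument below needs none
of these, and no local limit theorem. It produces the mixing measure directly,
treating the gamma and stable cases together.

Section \ref{secpre} fixes notation and lists the standard facts to be used. No
result of \cite{pk} or \cite{gp} is assumed. Section \ref{secpk} proves
\cite[Theorem 4]{pk}, and Section \ref{secex} specializes it to the two families
in the characterization. Section \ref{secgibbs}, which contains the new
argument, proves \cite[Theorem 8]{pk}. Section \ref{secrem} compares this proof
with the earlier one.

\section{Preliminaries}\label{secpre}

Let $\Pi$ be a random partition of $\IN$, and $\Pi_n$ its restriction to
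$[n]:=\{1,\ldots,n\}$. Call $\Pi$ \emph{exchangeable} if the chance that $\Pi_n$
equals a given partition is a symmetric function $p(n_1,\ldots,n_k)$ of the
block sizes. This function is the \emph{exchangeable partition probability
function (EPPF)}. In formulas for an EPPF, $n$ always stands for
$n_1+\cdots+n_k$. Considering where the element $n+1$ can go shows that
\begin{equation}\label{add}
p(n_1,\ldots,n_k)=\sum_{i=1}^k p(n_1,\ldots,n_i+1,\ldots,n_k)+p(n_1,\ldots,n_k,1).
\end{equation}

By Kingman's representation theorem \cite{ki78,csp}, every class of an
exchangeable $\Pi$ has a limiting frequency. Let $P_1\ge P_2\ge\cdots$ be these
frequencies in ranked order. They are \emph{proper} if they sum to $1$ almost
surely. In that case the theorem says that, given $(P_j)$, the partition is
distributed as if each integer chose class $j$ independently with probability
$P_j$. Hence
\begin{equation}\label{paint}
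p(n_1,\ldots,n_k)=\ER\sum_{j_1,\ldots,j_k\ \mathrm{distinct}}\ \prod_{i=1}^k P_{j_i}^{n_i}.
\end{equation}
If $(P_j)$ has law $Q$, call $\Pi$ a \emph{$Q$-partition}.

Let $K_n$ be the number of blocks of $\Pi_n$, and $N_n$ the size of the block
containing $1$. The law of $\tP_1:=\lim_n N_n/n$ is the \emph{structural
distribution} of $\Pi$. Its moments are
\begin{equation}\label{mom}
\ER\,\tP_1^{\,n-1}=p(n).
\end{equation}
If $\Pi$ has proper frequencies and infinitely many classes, then every $P_j$ is
positive. So $p$ is strictly positive, and $0<\tP_1<1$ almost surely.

For the points $J_j$ of a Poisson process on $(0,\infty)$ with intensity
$\rho(x)\,dx$, Campbell's formula \cite[\S3.2]{ki93} states that
\begin{equation}\label{camp}
\ER\prod_j g(J_j)=\exp\int_0^\infty (g(x)-1)\rho(x)\,dx
\end{equation}
for every bounded positive $g$ with $\int|g-1|\rho<\infty$. The other facts
used are the uniqueness and continuity theorems for Laplace transforms and
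Helly's selection theorem \cite{feller}, and that for $0<\alpha<1$ the function
$\exp(-\lambda^\alpha)$ is the Laplace transform of a density $f_\alpha$ which
is positive and continuous on $(0,\infty)$ \cite{zol}. Laplace transforms are
denoted by hats, and convolution on $(0,\infty)$ by $*$.

\section{The Poisson-Kingman model}\label{secpk}

Let $J_1\ge J_2\ge\cdots$ be Poisson points with intensity $\rho$, where
$\int(1\wedge x)\rho(x)\,dx<\infty$. As in \cite{pk}, suppose that
$T:=\sum_jJ_j$ has a density $f$ which is positive and continuous on
$(0,\infty)$. Put
\[
g_m(x):=x^m\rho(x),\qquad
\tilde f(u\giv t):=ut\,\rho(ut)\,\frac{f((1-u)t)}{f(t)}\quad(0<u<1).
\]
The function $\tilde f(\cdot\giv t)$ is a probability density exactly when
$tf(t)=(g_1*f)(t)$. Call such $t$ \emph{admissible}.

By \eqref{camp}, $\hat f(\lambda)=\exp\int(e^{-\lambda x}-1)\rho(x)\,dx$. So
$-\hat f'=\hat g_1\hat f$, and almost every $t$ is admissible. If $\rho$ is
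continuous, then splitting the convolution integral at $t/2$ shows that $g_1*f$
is continuous, so every $t$ is admissible. In \cite{pk} all $t>0$ are treated as
admissible. In any case, the admissible $t$ are just those for which the
following definition makes sense.

\begin{definition}[\cite{ppy,pk}]\label{defpk}
For admissible $t$, let $T_0=t$ and $T_j=T_{j-1}(1-G_j)$, where $G_j$ has density
$\tilde f(\cdot\giv T_{j-1})$ given the past. Then $\PK(\rho\giv t)$ is the law
of the sequence $\tP_j:=(T_{j-1}-T_j)/t$, $j\ge1$, after ranking.
\end{definition}

The steps of this Markov chain have densities, so almost surely it visits only
admissible points.

\begin{theorem}[{\cite[Theorem 4]{pk}}]\label{thmeppf}
The laws $\PK(\rho\giv t)$ form a conditional distribution of $(J_j/T)$ given
$T=t$. For every admissible $t$ the $\tP_j$ sum to $1$ almost surely, and a
$\PK(\rho\giv t)$-partition has EPPF
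\begin{equation}\label{conv}
p(n_1,\ldots,n_k\giv t)=\frac{(g_{n_1}*\cdots*g_{n_k}*f)(t)}{t^nf(t)}.
\end{equation}
Equivalently,
\begin{equation}\label{pitform}
p(n_1,\ldots,n_k\giv t)=t^{k-1}\int_0^1u^{n+k-2}\,I(n_1,\ldots,n_k;tu)\,\tilde f(u\giv t)\,du,
\end{equation}
where $I=1$ for $k=1$, and otherwise
\[
I(n_1,\ldots,n_k;v):=\frac1{\rho(v)}\int_{y_i\ge0,\ \sum y_i=1}\
\prod_{i=1}^k\rho(vy_i)\,y_i^{n_i}\;dy_1\cdots dy_{k-1}.
\]
The factor $1/\rho$ here is understood to cancel the factor $\rho$ in $\tilde f$.
\end{theorem}

\begin{proof}
Given the chain started at $t$, form classes one after another. The $j$th class
takes the least unused integer, and takes each other unused integer
independently with probability $G_j$. By the law of large numbers its frequency
is $\tP_j$. Let $p(n_1,\ldots,n_k\giv t)$ be the chance of obtaining a given
partition of $[n]$ whose blocks, in order of least elements, have sizes
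$n_1,\ldots,n_k$. Conditioning on $x=tG_1$ gives
\[
p(n_1,\ldots,n_k\giv t)=\int_0^t\frac{x\rho(x)f(t-x)}{tf(t)}
\Big(\frac xt\Big)^{n_1-1}\Big(\frac{t-x}t\Big)^{n-n_1}p(n_2,\ldots,n_k\giv t-x)\,dx,
\]
where the last factor is $1$ if $k=1$. Multiplication by $t^nf(t)$ and induction
on $k$ yield \eqref{conv}. This expression is symmetric, so the partition is
exchangeable. Formula \eqref{pitform} follows on substituting $v=tu$, because
\[
(g_{n_1}*\cdots*g_{n_k})(v)=v^{n+k-1}\rho(v)\,I(n_1,\ldots,n_k;v).
\]

It remains to connect this partition with the Poisson process. For $\lambda>0$
and $z_i\ge0$, formula \eqref{camp} gives
\[
\ER\Big[e^{-\lambda T}\prod_j\Big(1+\sum_{i=1}^kz_iJ_j^{n_i}\Big)\Big]
=\hat f(\lambda)\exp\sum_{i=1}^kz_i\,\hat g_{n_i}(\lambda).
\]
Both sides are convergent power series with non-negative coefficients. Equating
the coefficients of $z_1\cdots z_k$,
\[
\ER\Big[e^{-\lambda T}\,T^n\sum_{j_1,\ldots,j_k\ \mathrm{distinct}}\ \prod_{i=1}^k(J_{j_i}/T)^{n_i}\Big]
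=\hat f(\lambda)\prod_{i=1}^k\hat g_{n_i}(\lambda).
\]
By \eqref{paint} and uniqueness of Laplace transforms, for almost every $t$ the
partition sampled from $(J_j/T)$ given $T=t$ also has EPPF \eqref{conv}. For such
$t$ the ranked frequencies of the two partitions have the same law, and in
particular $T_j\to0$ almost surely. Since $T_1$ has a density, the Markov property
gives $T_j\to0$, that is $\sum_j\tP_j=1$, from every admissible starting point.
\end{proof}

The recursion in this proof is a form of the stick-breaking calculation
indicated in \cite[Lemma 5]{pk}. The comparison of coefficients replaces the Palm
calculus of \cite{ppy}, on which that lemma depends. Related Laplace transform
formulas appear in \cite[Corollary 6]{pk} and \cite{james}.

\section{Examples}\label{secex}

An EPPF has \emph{Gibbs form} if
\begin{equation}\label{gibbs}
p(n_1,\ldots,n_k)=c_{n,k}\prod_{i=1}^kw_{n_i}
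\end{equation}
for some numbers $c_{n,k}$ and positive weights $w_1=1,w_2,\ldots$. For
$0\le\alpha<1$, say that the partition has \emph{type $\alpha$} if
\eqref{gibbs} holds with
\[
w_m=[1-\alpha]_{m-1}:=\prod_{j=1}^{m-1}(j-\alpha).
\]
A mixture of partitions of type $\alpha$ again has type $\alpha$. The next two
examples are from \cite[\S5]{pk}. Both follow from \eqref{conv}, since the
functions $x^{a-1}/\Gamma(a)$, $a>0$, form a convolution semigroup.

\subsection{The gamma model}

Take $\rho(x)=\theta x^{-1}e^{-x}$ with $\theta>0$, so that
$f(t)=t^{\theta-1}e^{-t}/\Gamma(\theta)$. Then \eqref{conv} is Ewens' formula
\[
p(n_1,\ldots,n_k\giv t)=\frac{\theta^k\,\Gamma(\theta)}{\Gamma(\theta+n)}\prod_{i=1}^k(n_i-1)!\,,
\]
which has type $0$. The law $\PK(\rho\giv t)$ does not depend on $t$, and is the
Poisson-Dirichlet law $\PD(\theta)$. The structural density is
$\tilde f(u\giv t)=\theta(1-u)^{\theta-1}$.

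\subsection{The stable model}

For $0<\alpha<1$ take $\rho_\alpha(x):=\alpha x^{-\alpha-1}/\Gamma(1-\alpha)$, so
that $f=f_\alpha$. Here
$g_m(x)=\alpha[1-\alpha]_{m-1}\,x^{m-\alpha-1}/\Gamma(m-\alpha)$, and
\eqref{conv} becomes
\[
p(n_1,\ldots,n_k\giv t)=
\frac{\alpha^k\int_0^tv^{n-k\alpha-1}f_\alpha(t-v)\,dv}{\Gamma(n-k\alpha)\,t^nf_\alpha(t)}
\ \prod_{i=1}^k[1-\alpha]_{n_i-1},
\]
which has type $\alpha$. The structural density $\tilde f(u\giv t)$ is
proportional to $u^{-\alpha}f_\alpha((1-u)t)$.

\subsection{A common parameterization}

Fix $0\le\alpha<1$, and put
\[
h(u):=\frac{u^{-\alpha}e^{-u}}{\Gamma(1-\alpha)},\qquad
\psi(\lambda):=\int_0^\lambda(1+y)^{\alpha-1}dy.
\]
For $0<s<\infty$ define a law $Q_s$ and a positive random variable $\tau_s$ as
follows.
\begin{itemize}
\item If $\alpha=0$, let $Q_s:=\PD(s)$, and give $\tau_s$ the density
$x^{s-1}e^{-x}/\Gamma(s)$.
\item If $\alpha>0$, let $Q_s:=\PK(\rho_\alpha\giv t)$ with
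$t=(\alpha/s)^{1/\alpha}$, and give $\tau_s$ the density
$e^{s/\alpha-x}\,t f_\alpha(tx)$.
\end{itemize}
In both cases $\ER e^{-\lambda\tau_s}=e^{-s\psi(\lambda)}$. Let $\sigma_s$ be the
structural distribution of a $Q_s$-partition, and let
\[
\nu_s:=\text{the law of $1-\tau_s$ given $\tau_s<1$}.
\]
Since $e^{-u}e^{-(1-u)}$ is constant, comparison with the two structural
densities above shows that
\begin{equation}\label{prop}
h(u)\,\nu_s(du)=C(s)\,\sigma_s(du)
\end{equation}
for a constant $0<C(s)<\infty$. Finally, set $\tau_0:=0$, and let
$\nu_0:=\delta_1$ and $\nu_\infty:=\delta_0$ be unit masses.

\section{Partitions of Gibbs form}\label{secgibbs}

For any $b>0$, replacing $w_m$ by $b^{m-1}w_m$ and $c_{n,k}$ by $b^{k-n}c_{n,k}$
leaves \eqref{gibbs} unchanged. The statement in \cite{pk} suppresses this
factor, which is shown explicitly here.

\begin{theorem}[{\cite[Theorem 8]{pk}, \cite{gp}}]\label{main}
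Let $\Pi$ be an exchangeable partition of $\IN$ with infinitely many classes and
proper frequencies.
\begin{itemize}
\item[\rm(i)] If its EPPF has the form \eqref{gibbs}, then
$w_m=b^{m-1}[1-\alpha]_{m-1}$ for some $b>0$ and $0\le\alpha<1$. So $\Pi$ has
Gibbs form if and only if it has type $\alpha$ for some $0\le\alpha<1$.
\item[\rm(ii)] $\Pi$ has type $\alpha$ if and only if, for some probability
distribution $\gamma$ on $(0,\infty)$, its ranked frequencies have law
\[
\int_0^\infty\PD(\theta)\,\gamma(d\theta)\quad(\alpha=0),\qquad
\int_0^\infty\PK(\rho_\alpha\giv t)\,\gamma(dt)\quad(0<\alpha<1).
\]
\end{itemize}
\end{theorem}

\subsection{The weights}

\begin{proof}[Proof of Theorem \ref{main}(i)]
The first step is that of \cite[Lemma 2]{gp}. Let $r_j:=w_{j+1}/w_j$. For
$i+j=n$, rule \eqref{add} reads
\[
c_{n,2}=(r_i+r_j)\,c_{n+1,2}+c_{n+1,3}.
\]
As $c_{n+1,2}>0$, the sum $r_i+r_j$ depends only on $i+j$. Thus
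$r_{j+1}-r_j=r_2-r_1$, and $r_j=bj-a$ for some real $a$ and $b$. If $a\ge0$, then
$r_1>0$ gives $b>a$, and the conclusion holds with $\alpha=a/b$.

Suppose instead that $a<0$. Put $w_0:=-1/a>0$, so that $w_{j+1}=(bj-a)w_j$ for
all $j\ge0$. For $\{1,2\}\subseteq D\subseteq[n]$, consider the splittings of $D$
into disjoint sets $A$ and $B$, with $B$ allowed to be empty, and let
\[
U(D):=\sum_{1,2\in A}w_{|A|}w_{|B|},\qquad
V(D):=\sum_{1\in A,\ 2\in B}w_{|A|}w_{|B|}.
\]
A new point of $D$ goes into either $A$ or $B$, so adding it multiplies both sums
by $b|D|-2a$. Starting from $D=\{1,2\}$, this gives $U(D)=w_0w_2V(D)$ for all $D$.

Write $1\sim2$ for the event that $1$ and $2$ share a block. Let $R(D)$ be the
sum of $c_{n,l+2}\prod_{i=1}^lw_{|B_i|}$ over all partitions
$\{B_1,\ldots,B_l\}$ of $[n]\setminus D$, with any number $l\ge0$ of blocks. Then
$\PR(1\not\sim2)=\sum_DV(D)R(D)$. On the event $1\sim2$, let $A$ be the block
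containing $1$, and let $B$ run through the other $K_n-1$ blocks. This gives
\[
\ER[K_n-1;\,1\sim2]\le\sum_DU(D)R(D)=w_0w_2\,\PR(1\not\sim2).
\]
But $K_n\uparrow\infty$ and $\PR(1\sim2)>0$, so the left side is unbounded. Hence
$a<0$ is impossible.
\end{proof}

\subsection{A conditioned random walk}

From now on fix $0\le\alpha<1$ and $w_m=[1-\alpha]_{m-1}$. A discrete version of
$h$ is
\[
h_n(j):=n^\alpha e^{-j/n}\frac{w_j}{(j-1)!}\qquad(j=1,2,\ldots).
\]
The ratio $w_j/(j-1)!=\prod_{i<j}(1-\alpha/i)$ is non-increasing in $j$, and
asymptotic to $j^{-\alpha}/\Gamma(1-\alpha)$. Therefore
\begin{equation}\label{hn}
h_n(j_n)\to h(u)\ \text{ if } j_n/n\to u>0,
\qquad\text{and}\qquad h_n(j)\ge\eps\ \text{ for }1\le j\le n,
\end{equation}
where $\eps:=\inf_nh_n(n)>0$.

For each $n$ let $S_k:=X_1+\cdots+X_k$, with $S_0=0$, be a random walk whose
independent steps have law
\[
\PR(X_i=j)=\frac{h_n(j)}{jZ_n},\qquad Z_n:=\sum_{j\ge1}\frac{h_n(j)}j.
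\]
For $0\le k<n$ the event $S_k<n$ has positive probability. Let
\[
\nu_{n,k}:=\text{the law of $1-S_k/n$ given $S_k<n$}.
\]

\begin{lemma}\label{walk}
If $n\to\infty$ and $k/Z_n\to s\in[0,\infty]$ along a sequence of pairs with
$0\le k<n$, then $\nu_{n,k}\to\nu_s$ weakly on $[0,1]$.
\end{lemma}

\begin{proof}
Let $\psi_n(\lambda):=Z_n(1-\ER e^{-\lambda X_1/n})$. With
$z=e^{-(1+\lambda)/n}$, the binomial series gives
\[
\psi_n'(\lambda)=n^{\alpha-1}\sum_{j\ge1}\frac{w_j}{(j-1)!}\,z^j
=z\,\big(n(1-z)\big)^{\alpha-1}\longrightarrow(1+\lambda)^{\alpha-1},
\]
uniformly for bounded $\lambda\ge0$. So $\psi_n\to\psi$. Also $Z_n\to\infty$,
because $Z_n\ge\psi_n(\lambda)$ for all $\lambda$, and $\psi$ is unbounded. For
$s<\infty$ it follows that
\[
\ER e^{-\lambda S_k/n}=\big(1-\psi_n(\lambda)/Z_n\big)^k\longrightarrow e^{-s\psi(\lambda)},
\]
so $S_k/n$ converges in law to $\tau_s$. Since $\PR(\tau_s=1)=0$ and
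$\PR(\tau_s<1)>0$, the conditional laws converge too.

For $s=\infty$, use in turn the symmetry of the steps, the bound in \eqref{hn},
and $S_k\ge S_{k-1}+1$:
\begin{equation}\label{key}
\begin{split}
n\,\PR(S_k<n)&\ge\ER[S_k;\,S_k<n]=k\,\ER[X_k;\,S_k<n]\\
&=\frac k{Z_n}\,\ER\sum_{1\le j<n-S_{k-1}}h_n(j)
\ \ge\ \frac{\eps k}{Z_n}\,\ER(n-S_k)_+.
\end{split}
\end{equation}
So the mean of $\nu_{n,k}$ is at most $Z_n/(\eps k)$, which tends to $0$.
\end{proof}

\subsection{The mixing distribution}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
The laws displayed in the theorem are exactly the mixtures of the $Q_s$,
$0<s<\infty$. By Section \ref{secex} they give partitions of type $\alpha$.

Conversely, let $\Pi$ have type $\alpha$, with structural distribution $\sigma$.
By \eqref{mom} and \eqref{add},
\[
c_{n,1}=\frac1{w_n}\int u^{n-1}\sigma(du),\qquad
c_{n+1,k+1}=c_{n,k}-(n-k\alpha)\,c_{n+1,k}.
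\]
By induction on $k$, a partition of type $\alpha$ is determined in law by its
structural distribution. So it is enough to find a probability distribution
$\gamma$ on $(0,\infty)$ with
\begin{equation}\label{goal}
\sigma=\int_0^\infty\sigma_s\,\gamma(ds).
\end{equation}

Choose the block containing $1$, and then divide the remaining points into $k$
blocks. For $1\le j\le n$ and $0\le k<n$ this gives
\begin{align}
\PR(N_n=j,\,K_n=k+1)
&=c_{n,k+1}\binom{n-1}{j-1}w_j\,\frac{(n-j)!}{k!}
\sum_{\substack{m_1+\cdots+m_k=n-j\\ m_i\ge1}}\ \prod_{i=1}^k\frac{w_{m_i}}{m_i!}\notag\\
&=a_{n,k}\,h_n(j)\,\PR(S_k=n-j),\label{first}
\end{align}
where $a_{n,k}:=e\,c_{n,k+1}\,(n-1)!\,n^{-(k+1)\alpha}Z_n^k/k!$ is non-negative
and does not depend on $j$.

Let $M_n$ be the measure on $[0,\infty]$ with mass $M_{n,k}:=a_{n,k}\PR(S_k<n)$
at the point $k/Z_n$, for $0\le k<n$. For $\phi$ continuous on $[0,1]$, multiply
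\eqref{first} by $\phi(j/n)/h_n(j)$ and sum over $j$ and $k$ to obtain
\begin{equation}\label{finite}
\ER\,\frac{\phi(N_n/n)}{h_n(N_n)}=\sum_{k=0}^{n-1}M_{n,k}\int\phi\,d\nu_{n,k}.
\end{equation}
By \eqref{hn} and bounded convergence, the left side tends to
$\int(\phi/h)\,d\sigma$. Taking $\phi=1$ shows that the total mass of $M_n$ has a
finite positive limit. So by Helly's theorem, along a subsequence, $M_n$
converges weakly to a finite non-zero measure $M$ on the compact interval
$[0,\infty]$.

Normalize these measures, and realize them by their quantile functions as the
laws of random variables $k_n/Z_n$ converging almost surely in $[0,\infty]$.
Lemma \ref{walk} and bounded convergence then show that the right side of
\eqref{finite} tends to $\int M(ds)\int\phi\,d\nu_s$. Thus, as measures on $[0,1]$,
\[
\frac{\sigma(du)}{h(u)}=\int_{[0,\infty]}\nu_s(du)\,M(ds).
\]
The left side has no atom at $1$ or at $0$, so $M$ has no atom at $0$ or at
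$\infty$. Multiply by $h(u)$ and use \eqref{prop}. The result is \eqref{goal}
with $\gamma(ds):=C(s)M(ds)$. Since $\sigma$ and all the $\sigma_s$ have total
mass $1$, so does $\gamma$.
\end{proof}

\section{Remarks}\label{secrem}

\subsection{Relation to earlier work}

Several ingredients of the last proof are known. The representation of block
sizes by independent summands is Kolchin's model \cite{kolchin,csp}. That the
column $(c_{n,1})$ determines the whole array is noted in \cite[Lemma 6]{gp}, and
the count in the first line of \eqref{first} is used in \cite[Lemma 10]{gp}.
Taking a Helly limit of exact finite mixtures is the classical route to the
theorems of Hausdorff and de Finetti \cite[Chapter VII]{feller}.

The difference lies in the conditioning. Gnedin and Pitman study the law of the
partition given $K_n=k+1$, which amounts to conditioning the walk on the local
event $S_{k+1}=n$. Weak convergence of the walk does not control such laws. They
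are identified in \cite[Lemmas 7 and 9]{gp} by monotonicity and squeezing. This
requires the almost sure growth rate of $K_n$ under every $Q_s$, and continuity
of the partition laws up to $s=0$ and $s=\infty$. The mixture representation then
comes from the general theory of extreme points \cite[Lemma 5]{gp}. A second
route to the limits, also discussed in \cite{gp}, uses Stirling number
asymptotics derived from a local limit theorem.

Dividing by $h_n(N_n)$ in \eqref{finite} replaces the local event by $S_k<n$.
When $k/Z_n$ is bounded, this event has probability bounded away from zero, so
weak convergence suffices. When $k/Z_n$ is large, \eqref{key} is the only
estimate needed.

The classification in \cite{gp} also covers negative $\alpha$, and it is that
classification which excludes $a<0$ from Theorem \ref{main}. The bound on
$\ER[K_n-1;\,1\sim2]$ excludes it directly. Partitions with negative $\alpha$ lie
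outside \cite[Theorem 8]{pk}, and are not classified here.

\subsection{Uniqueness}

Uniqueness of $\gamma$ is not part of \cite[Theorem 8]{pk}, but is included in
\cite{gp}. It follows from an observation of Kingman \cite{ki75}, used in
\cite[Proposition 13]{pk}. By the strong law for the Poisson process,
$\#\{j:J_j>x\}\sim\int_x^\infty\rho$ almost surely as $x\downarrow0$. By Theorem
\ref{thmeppf}, the decrements of the chain in Definition \ref{defpk} obey the
same asymptotics for almost every starting point. One extra decrement changes
nothing, so they do so for every admissible starting point. Hence under $Q_s$
\[
\#\{j:P_j>x\}\sim s\int_x^1\frac{h(u)}u\,du\qquad(x\downarrow0)
\]
almost surely. So $s$ can be read from the frequencies, and the measure $\gamma$
in \eqref{goal} is its distribution.

\end{document}
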